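\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\scC}{\mathscr{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\tH}{\tilde H}
\newcommand{\cd}{\widetilde{\mathrm{cd}}}
\newcommand{\cpct}{\mathrm{c}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ad}{Ad}
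\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[Vanishing beyond the rational rank]{Vanishing of Emerton's $p$-adic Banach spaces beyond the rational rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hill proved that the completed cohomology of a $d$-dimensional arithmetic quotient of rational rank $r$ vanishes above degree $d-r$. With rational coefficients we lower this to $d-2r$ for every non-split simple group, and to $d-2r+1$ for every split one. We also prove an integral bound, in terms of the rank over a quadratic algebra, which applies to compact quotients as well. Hill's real rank conjecture follows in many new cases.
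\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Statements of Results}

\subsection{Completed cohomology of arithmetic quotients}

Fix a prime $p$. Let $\bG$ be a connected reductive group over $\Q$ whose centre has rational rank zero, and let $K_\infty$ be a maximal compact subgroup of $\bG(\R)$. Put
$$
X=\bG(\R)^\circ/K_\infty^\circ,\qquad d=\dim X,\qquad
Y(K_f)=\bG(\Q)\backslash\bG(\A)/K_\infty^\circ K_f .
$$
To each tame level $K^p\subset\bG(\A_f^p)$, Emerton \cite{emerton} attached the groups
$$
\tH^n_*(K^p,\Z_p)=\varprojlim_s\varinjlim_{K_p}H^n_*(Y(K^pK_p),\Z/p^s),
$$
and the Banach spaces $\tH^n_*(K^p,\Q_p)$ obtained by inverting $p$. The subscript $*$ indicates either ordinary or compactly supported cohomology, and all our results cover both. We write $\cd_*(\bG,-)$ for the largest $n$ such that $\tH^n_*(K^p,-)\ne0$ for some $K^p$. (In \cite{hill} one first takes the limit over $K^p$, which cannot increase this number.)

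The main vanishing theorem of Hill \cite{hill} is
\begin{equation}\label{hillbound}
\cd_*(\bG,\Z_p)\le d-\rank_\Q\bG ,
\end{equation}
and in the same paper he conjectured that
\begin{equation}\label{hillconj}
\cd_*(\bG,\Z_p)\le d-\rank_\R\bG .
\end{equation}
Calegari and Emerton \cite{ce-survey} predict the stronger bound $q_0=(d-l_0)/2$, where $l_0$ is the difference between the absolute ranks of $\bG(\R)$ and $K_\infty$.

For Shimura varieties there has been decisive progress, due to Scholze \cite{scholze}, Hansen and Johansson \cite{hj}, Rodr\'iguez Camargo \cite{rc} and He \cite{he}. Their methods need a complex structure on $X$. Without one, a bounded number of degrees can sometimes be gained from the congruence subgroup property, from $L^2$-Betti numbers \cite{ce-annals}, or from the growth of first homology \cite{fmw}; see \cite{hill} and \cite[\S1.2]{hj}. Apart from such gains, we know of no improvement of (\ref{hillbound}) in the literature for non-Hermitian simple groups.

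\subsection{Results and organization of the paper}

By a \emph{simple} group we mean a connected almost $\Q$-simple one. Let $s(\bG)$ be the number of simple factors of $\bG$ which are split over $\Q$. Our first result (Theorem \ref{mainrational}) doubles the rank in (\ref{hillbound}). For every $\bG$ and every $p$,
\begin{equation}\label{double}
\cd_*(\bG,\Q_p)\le d-2\rank_\Q\bG+s(\bG).
\end{equation}
The factor $2$ cannot be increased, nor can $s(\bG)$ be omitted. Indeed, let $\bG$ be any product of copies of $\SL_2$, $\mathrm{Sp}_4$ and the quasi-split groups $\mathrm{SU}(2,1)$ and $\mathrm{SU}(2,2)$. Then the right hand side is $d/2$, and $\tH^{d/2}(K^p,\Q_p)\ne0$ by \cite{ce-annals}.

Our second result is integral. Let $k$ be a number field and $E$ a quadratic \'etale $k$-algebra. We say that $E$ \emph{has units} if $\cO_E^\times$ has infinitely many elements of norm $1$. For a field $E$, this means that some infinite place of $k$ splits in $E$. For $E=k\times k$, it means that $k$ is neither $\Q$ nor imaginary quadratic. For a $k$-group $\bH$ put
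$$
\rho_E(\bH)=\rank_k\Res_{E/k}\bH_E .
$$
This is $\rank_E\bH$ in the first case and $2\rank_k\bH$ in the second. Write the simple factors of $\bG$, up to isogeny, as $\Res_{k_i/\Q}\bH_i$ with $\bH_i$ absolutely almost simple. Put $\rho(\bG)=\sum_i\max_E\rho_E(\bH_i)$, where $E$ runs over the quadratic $k_i$-algebras with units. We prove (Theorem \ref{mainintegral}) that
\begin{equation}\label{integral}
\cd_*(\bG,\Z_p)\le d-\rho(\bG).
\end{equation}
If $\bG$ is simple and $d>2\rho(\bG)$, we gain one further degree over $\Q_p$.

One always has $\rho(\bG)\ge\rank_\Q\bG$, so (\ref{integral}) contains (\ref{hillbound}). If no $k_i$ is $\Q$ or imaginary quadratic, it shows that (\ref{double}) holds over $\Z_p$. It also has content for compact quotients, about which (\ref{hillbound}) says nothing. In Corollary \ref{hillcases} we deduce (\ref{hillconj}) for, among others:
\begin{itemize}
\item every simple group of type $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ or $G_2$ for which $X$ is irreducible;
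\item the lattices in $\SL_n(\R)$ and $\SL_n(\C)$ defined by Hermitian forms over fields;
\item Chevalley groups over number fields with two infinite places.
\end{itemize}
We do not prove (\ref{hillconj}) in general.

In \S\ref{groupsec} we restate the problem in terms of the low degree cohomology of an arithmetic group with coefficients in an Iwasawa algebra. In \S\ref{buildingsec} we let the group act on its building over $E$; this is enough for (\ref{integral}). When there are no units, induction over Levi subgroups loses one degree at each step. The tool which recovers that degree is in \S\ref{transversesec}. Roughly, a torsion Iwasawa module cannot be induced from several transverse subgroups at once, and we can confine the argument to parts of the building whose stabilizers are transverse. This is applied in \S\ref{codimsec}, and the vanishing theorems are deduced in \S\ref{vanishingsec}.

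Several ingredients come from earlier work. The passage to a big local system is due to Hill \cite{hill}, and the use of $L^2$-Betti numbers and codimensions to Calegari and Emerton \cite{ce-annals,ce-survey}. The action on the rational building was used in \cite{abfg} to bound homology growth below the rational rank. Ranges of twice the rank occur in bounded cohomology \cite{monod} and, through the tensor square of the Steinberg module, in homological stability \cite{gkrw}. Actions on buildings over quadratic extensions are familiar from Phan theory \cite{bghs}.

\section{Relation to Group Cohomology}\label{groupsec}

\subsection{The invariant $\delta$}

Let $R$ be $\F_p$ or $\Q_p$. For a compact $p$-adic analytic group $G$, the ring $\Lambda_R(G)=\Z_p[[G]]\otimes_{\Z_p}R$ is Noetherian. If $H\subset G$ is closed, then $\Z_p[[G]]$ is on either side a product of copies of $\Z_p[[H]]$. Hence $\Lambda_R(G)$ is faithfully flat over $\Lambda_R(H)$.

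Let $\bH$ be a connected linear algebraic group over $\Q$, and $\Gamma\subset\bH(\Q)$ an arithmetic subgroup, with closure $\bar\Gamma$ in $\bH(\Q_p)$. Since $\Gamma$ is of type $FP_\infty$ \cite{borel-serre}, we have for every $G\supset\bar\Gamma$
$$
H^j(\Gamma,\Lambda_R(G))=H^j(\Gamma,\Lambda_R(\bar\Gamma))\otimes_{\Lambda_R(\bar\Gamma)}\Lambda_R(G).
$$
The vanishing of this group is therefore independent of $G$. By Shapiro's lemma, it is also unaffected by intersecting $\Gamma$ with an open subgroup of $\bar\Gamma$. We define $\delta_R(\bH)$ to be the least $j$ such that $H^j(\Gamma,\Lambda_R(\bar\Gamma))\neq0$ for some arithmetic $\Gamma$. Groups over number fields are regarded as groups over $\Q$ by restriction of scalars.

\begin{lemma}\label{basic}
The number $\delta_R$ has the following properties.
\begin{enumerate}
\item It is invariant under isogeny.
\item $\delta_R(\bH_1\times\bH_2)\ge\delta_R(\bH_1)+\delta_R(\bH_2)$.
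\item $\delta_R(\bH)\ge\dim\bU+\delta_R(\bH/\bU)$ for every unipotent normal subgroup $\bU$.
\item If the arithmetic subgroups of $\bH$ are infinite, then $\delta_R(\bH)\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Hochschild--Serre spectral sequence, vanishing below a given degree passes from a normal subgroup to the whole group. We use this freely.

(1) An isogeny is injective on a small $p$-adic open subgroup, and takes arithmetic groups to arithmetic groups. Every arithmetic subgroup of the target has a normal subgroup of finite index which is the image of an arithmetic group in that open subgroup.

(2) We may assume $\Gamma=\Gamma_1\times\Gamma_2$ and $G=G_1\times G_2$. Let $\cO$ be $\F_p$ or $\Z_p$, according as $R$ is $\F_p$ or $\Q_p$. Modulo its $\cO$-torsion, the compact module $H^b(\Gamma_1,\cO[[G_1]])$ is a product $\cO^T$, and $T$ is empty for $b<\delta_R(\bH_1)$. As a $\Gamma_2$-module,
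$$
H^b(\Gamma_1,\Lambda_R(G))\cong\cO[[G_2]]^T\otimes_\cO R .
$$
For $a<\delta_R(\bH_2)$, the finitely generated module $H^a(\Gamma_2,\cO[[G_2]])$ is zero if $R=\F_p$, and is killed by a power of $p$ if $R=\Q_p$. So the displayed module has no cohomology in degree $a$. Now apply Hochschild--Serre.

(3) By induction we may assume that $\bU$ is a vector group, of dimension $e$ say. Then $\Gamma\cap\bU\cong\Z^e$, and its closure $U$ is $\Z_p^e$. The Koszul complex shows that $H^b(\Gamma\cap\bU,\Lambda_R(\bar\Gamma))$ vanishes for $b\ne e$. For $b=e$ it is $\Lambda_R(\bar\Gamma/U)$, twisted by a character of order at most $2$. The group $\Gamma/(\Gamma\cap\bU)$ is arithmetic in $\bH/\bU$, and $\bar\Gamma/U\to(\bH/\bU)(\Q_p)$ is injective on an open subgroup. Shapiro's lemma and Hochschild--Serre give the result.

(4) Some $\gamma\in\Gamma$ topologically generates a copy of $\Z_p$. By flatness, $\gamma-1$ is not a zero divisor in $\Lambda_R(\bar\Gamma)$.
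\end{proof}

\subsection{Duality}

Let $\bG$ be as in the introduction. For a parabolic $\Q$-subgroup $\bP$, let $a(\bP)$ be the rational rank of its radical. Put
$$
\mu_R(\bG)=\min_{\bP}\bigl(\delta_R(\bP)+a(\bP)\bigr),
$$
where $\bP=\bG$ is allowed. By Lemma \ref{basic}, $\mu_R$ is invariant under isogeny and superadditive on products.

\begin{proposition}\label{duality}
We have
$$
\cd_*(\bG,\Z_p)\le d-\mu_{\F_p}(\bG),\qquad
\cd_*(\bG,\Q_p)\le d-\mu_{\Q_p}(\bG).
$$
\end{proposition}

\begin{proof}
Let $K_p$ be small, and let $\scC$ be the module of continuous functions $K_p\to\Z_p$. By \cite[\S2]{hill}, $\tH^n_*(K^p,\Z_p)=H^n_*(Y(K^pK_p),\scC)$. Each component of $Y(K^pK_p)$ has the form $\Gamma\backslash X$, with $\Gamma\subset\bG(\R)^\circ$ neat.

The Borel--Serre compactification of $\Gamma\backslash X$ has finitely many strata $Z_\bP$, the open one being $Z_\bG$. It therefore suffices to prove the vanishing of every $H^n_\cpct(Z_\bP,\scC)$. Put $\Gamma_\bP=\Gamma\cap\bP$. The stratum $Z_\bP$ is a $K(\Gamma_\bP,1)$ manifold of dimension $d-a(\bP)$. It is orientable because $Z_\bP\times\R^{a(\bP)}\cong\Gamma_\bP\backslash X$. By Poincar\'e duality,
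$$
H^n_\cpct(Z_\bP,\scC)=H_j(\Gamma_\bP,\scC),\qquad j=d-a(\bP)-n .
$$
If $n>d-\mu_R(\bG)$, then $j<\delta_R(\bP)$.

Using a free resolution of finite type, we compute $H_\bullet(\Gamma_\bP,\scC)$ by the continuous dual of a complex computing $H^\bullet(\Gamma_\bP,\Z_p[[K_p]])$. This duality is exact modulo $p$, and also after inverting $p$ \cite{st}. Hence $H_j(\Gamma_\bP,\scC\otimes R)=0$. This settles the case $R=\Q_p$. For $R=\F_p$, note that a complex of $p$-adically complete torsion-free modules is exact in any degree in which its reduction is exact.
\end{proof}

\section{Buildings over quadratic algebras}\label{buildingsec}

\subsection{Some facts about buildings}

Let $\bJ$ be a semi-simple group of rational rank $\rho\ge1$, with rational Tits building $\Delta$. A proper parabolic subgroup $\bP$ corresponds to a simplex of dimension $a(\bP)-1$. By the Solomon--Tits theorem, the reduced homology of $\Delta$ is concentrated in degree $\rho-1$, where it is the Steinberg module $\St$. For $\Gamma\subset\bJ(\Q)$ and a $\Gamma$-module $V$, we therefore have an exact sequence
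\begin{equation}\label{steinbergseq}
\Ext^{j-\rho}_\Gamma(\St,V)\to H^j(\Gamma,V)\to H^j_\Gamma(\Delta,V).
\end{equation}
For a $\Gamma$-stable subcomplex $A\subset\Delta$, there is the usual spectral sequence
\begin{equation}\label{equivariant}
E_1^{a,b}=\prod_{\sigma\in\Gamma\backslash A,\ \dim\sigma=a}H^b(\Gamma_\sigma,V)\implies H^{a+b}_\Gamma(A,V).
\end{equation}

We call a non-empty union of apartments with a common chamber $c$ a \emph{bouquet}. The reduced homology of a bouquet is also concentrated in the top degree. Indeed, an apartment which contains $c$ and a simplex $\tau$ also contains the projection of $c$ to $\tau$. So if chambers are added in order of their distance from $c$, each is attached along the same panels as in the whole building. The proof of the Solomon--Tits theorem \cite[\S4.12]{ab} then applies unchanged.

\subsection{Stabilizers}

\begin{theorem}\label{quadratic}
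Let $\bH$ be semi-simple over a number field $k$, let $E$ be a quadratic $k$-algebra with units, and put $\rho=\rho_E(\bH)$. Let $\Delta$ be the building of $\bJ=\Res_{E/k}\bH_E$.
\begin{enumerate}
\item The stabilizer $\bS$ in $\bH$ of a simplex $\sigma$ of $\Delta$ is a proper subgroup, and $\delta_R(\bS)\ge\rho-\dim\sigma$.
\item $\delta_R(\bQ)\ge\rho$ for every parabolic $k$-subgroup $\bQ\subset\bH$, including $\bH$ itself. In particular $\mu_R(\bH)\ge\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dim\bH$, and may assume $\rho\ge1$. Dimensions of groups in this proof are taken over $k$.

Let $\theta$ be the involution of $\bJ$ coming from $E/k$, whose fixed group is $\bH$. Let $\bP\subset\bJ$ correspond to $\sigma$. Then
$$
\Res_{E/k}\bS_E=\bP\cap\theta\bP,
$$
so $\bS\ne\bH$. An intersection of two parabolic subgroups is connected, contains a maximal split torus, and maps onto a parabolic subgroup of the reductive quotient of either \cite[14.22, 20.7]{borel}. Take a Levi decomposition $\bS=\bL\ltimes\bU$. Let $\bL'$ be the derived group of $\bL$, and $\bZ$ its connected centre. Then $\rho=\rho_E(\bL')+\rho_E(\bZ)$.

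In the rational cocharacter group of $\bZ$, let $a$ be the multiplicity of the trivial Galois character, and $b$ that of the character of $E/k$. (They are equal if $E=k\times k$.) Then $\rho_E(\bZ)=a+b$. Up to isogeny, $\bZ$ has $b$ copies of the norm one torus of $E$ as direct factors, and each of these has infinite arithmetic subgroups. Lemma \ref{basic} and the inductive hypothesis give
$$
\delta_R(\bS)\ge\dim\bU+b+\rho_E(\bL')=\rho-a+\dim\bU .
$$
The maximal split subtorus of $\bZ$ has dimension $a$. Let $\bA$ be the identity component of the kernel of its action on the Lie algebra of $\bU$. Then $\bA$ is central in $\bS$ and $\dim\bA\ge a-\dim\bU$. Thus
\begin{equation}\label{central}
\delta_R(\bS)\ge\rho-\dim\bA .
\end{equation}

The torus $\bA$ centralizes $\bP\cap\theta\bP$. Its image in the reductive quotient of $\bP$ therefore centralizes a parabolic subgroup, and so is central. Hence $\bA$ lies in the radical of $\bP$, and $\dim\bA\le\dim\sigma+1$. Suppose that equality holds. Then $\bA$ is a maximal split torus of this radical, so $\bP$ is the parabolic subgroup defined by a cocharacter of $\bA$. That cocharacter is fixed by $\theta$, so $\theta\bP=\bP$. But then $\bA$ is central in $\bP$, whose centre is finite. This contradiction proves (1).

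A proper parabolic subgroup $\bQ\subset\bH$ is the stabilizer of the simplex given by $\Res_{E/k}\bQ_E$. Its centre is finite, so (\ref{central}) gives $\delta_R(\bQ)\ge\rho$. Finally, let $\Gamma\subset\bH(k)$ be arithmetic. By (1) and (\ref{equivariant}), $H^j_\Gamma(\Delta,\Lambda_R(\bar\Gamma))=0$ for $j<\rho$. By (\ref{steinbergseq}), $\delta_R(\bH)\ge\rho$.
\end{proof}

\section{Transverse subgroups}\label{transversesec}

In this section and the next we write $\Lambda(G)=\Lambda_{\Q_p}(G)$, and chains have coefficients in $\Q$.

\subsection{Characteristic varieties}

We use the following standard facts about a finitely generated $\Lambda(G)$-module $M$; see \cite{venjakob}, \cite[\S5]{ardakov-brown} and \cite[\S10]{aw}. Its \emph{codimension} is the least $i$ with $\Ext^i(M,\Lambda(G))\ne0$. This is unchanged by restriction to an open subgroup and, by faithful flatness, by induction from a closed subgroup. The module $\Ext^i(M,\Lambda(G))$ has codimension at least $i$.

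Suppose that $G$ is uniform, with Lie lattice $\fl$. The graded ring of $\F_p[[G]]$ is then the symmetric algebra of $\bar\fl=\fl/p\fl$. Choose a finitely generated $\Z_p[[G]]$-submodule $M_0$ spanning $M$. The \emph{characteristic variety} $\Ch(M)$ is the support of $\mathrm{gr}(M_0/pM_0)$ in the affine space $\bar\fl^*$, which we regard over $\bar\F_p$. It is independent of $M_0$, its codimension is that of $M$, and
$$
\Ch(M)=\Ch(M')\cup\Ch(M/M')\qquad\text{for }M'\subset M.
$$

Now let $G$ be a compact open subgroup of $\bG(\Q_p)$, and let $\fg$ be its Lie algebra. Let $\bS_1,\dots,\bS_e$ be algebraic subgroups of $\bG$, with Lie algebras $\fs_t\subset\fg$. Given a lattice $\fl\subset\fg$, write $\bar\fs_t$ for the image of $\fs_t\cap\fl$ in $\bar\fl$. We call the family \emph{$G$-transverse} if there is a $G$-stable lattice $\fl$ such that $G$ acts trivially on $\bar\fl$ and $\bigcap_t\bar\fs_t=0$.

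\begin{lemma}\label{gain}
Let $M$ be a non-zero finitely generated $\Lambda(G)$-module of codimension $c>0$. There is an injective $\Lambda(G)$-module $I$ with $\Hom(M,I)\ne0$ and with the following property. Every $G$-transverse family has a member $\bS$ such that $\Hom(M',I)=0$ for all finitely generated $M'$ which are induced from $G\cap\bS(\Q_p)$ and have codimension at least $c$.
\end{lemma}

\begin{proof}
As $M$ is Noetherian, it has a quotient $Q$ of codimension $c$, all of whose proper quotients have larger codimension. Let $I$ be the injective hull of $Q$.

Suppose that the assertion fails for a family $\bS_1,\dots,\bS_e$, and put $S_t=G\cap\bS_t(\Q_p)$. For each $t$ there is then a non-zero map
$$
M_t=\Lambda(G)\otimes_{\Lambda(S_t)}N_t\to I,\qquad\codim N_t\ge c .
$$
Its image meets $Q$ in a non-zero submodule $Q_t$, which is a subquotient of $M_t$.

Take $\fl$ as in the definition of transversality. Scale it so that $G'=\exp\fl$ is a uniform open normal subgroup of $G$. Then $S'_t=S_t\cap G'$ is uniform, with Lie lattice $\fs_t\cap\fl$. We form characteristic varieties with respect to $G'$ and $S'_t$. Let $V_t\subset\bar\fl^*$ be the preimage of $\Ch(N_t)\subset\bar\fs_t^*$. It has codimension at least $c$, and is stable under translation by $\bar\fs_t^\perp$.

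With the tensor product filtration, the graded module of an induced module is a quotient of the induced graded module. Hence $\Lambda(G')\otimes_{\Lambda(S'_t)}N_t$ has characteristic variety in $V_t$. By Mackey's formula, the restriction of $M_t$ to $G'$ is a finite sum of $G$-conjugates of this module. Since $G$ acts trivially on $\bar\fl$, we get $\Ch(M_t)\subset V_t$.

Let $C$ be an irreducible component of $\Ch(Q)$ of codimension $c$. Since $\codim(Q/Q_t)>c$, we have $C\subset\Ch(Q_t)\subset V_t$. So $C$ is a component of $V_t$, and is therefore stable under translation by $\bar\fs_t^\perp$. These subspaces together span $\bar\fl^*$. Hence $C=\bar\fl^*$, contrary to $c>0$.
\end{proof}

\subsection{Nests}

For the rest of this section $\bG$ is a simple subgroup of a semi-simple group $\bJ$ of rational rank $\rho\ge1$. We assume that $\bG$ fixes no vertex of the building $\Delta$ of $\bJ$. Put $N=\rho^2+\rho$. A \emph{$G$-nest} is a sequence of subcomplexes
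$$
\emptyset\ne A_0\subset B_1\subset A_1\subset\dots\subset B_N\subset A_N\subset\Delta,
$$
in which each $A_i$ is stable under $G\cap\bG(\Q)$ and each $B_i$ is a bouquet.

\begin{lemma}\label{moving}
Let $e=\dim\bG$. For all sufficiently small $G$, there are $e$ $G$-nests with the following property. Whenever one vertex is chosen from each nest, the stabilizers of these vertices in $\bG$ are $G$-transverse.
\end{lemma}

\begin{proof}
\emph{Nests near a finite complex.} Let $\Sigma_0$ be a closed chamber. Given the finite complex $\Sigma_{i-1}$, choose a chamber $c_i$ opposite to all of its chambers; this is possible because $\bJ(\Q)$ is Zariski dense. Let $\Sigma_i$ be the union of the apartments spanned by $c_i$ and a chamber of $\Sigma_{i-1}$.

Write $G_\Q=G\cap\bG(\Q)$ and put $A_0=G_\Q\Sigma_0$. Provided that all chambers of $A_{i-1}$ are opposite to $c_i$, let $B_i$ be the union of the apartments they span with $c_i$, and put $A_i=G_\Q B_i$.

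Give the flag varieties of $\bJ$ their $p$-adic topology. The chambers opposite to $c_i$ form an open set, on which the unipotent radical of the stabilizer of $c_i$ acts simply transitively. So the apartment spanned by $c_i$ and $x$ depends continuously on $x$. By induction on $i$, given any neighbourhood of the set of chambers of $\Sigma_i$, the complex $A_i$ is defined for small $G$ and has all its chambers in that neighbourhood. We obtain $G$-nests whose vertices are arbitrarily close to those of $\Sigma_N$. The same construction applies to $g\Sigma_N$ for each $g\in\bG(\Q)$.

\emph{Choice of translates.} For a vertex $v$, let $\fs_v$ be the Lie algebra of its stabilizer in $\bG$. The intersection of the $\Ad(g)\fs_v$ is a proper ideal defined over $\Q$, so it is zero. Hence a given non-zero rational subspace lies in $\Ad(g)\fs_v$ only for $g$ in a proper closed subset of $\bG$. Choose $g_1,\dots,g_e\in\bG(\Q)$ successively, each time lowering the dimension of all the finitely many non-zero intersections formed so far. Then
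$$
\fs_{v_1}\cap\dots\cap\fs_{v_e}=0\qquad\text{for all vertices }v_t\in g_t\Sigma_N .
$$

\emph{Choice of lattices.} Fix such a tuple $(v_t)$. Choose a basis of $\fg^*$ from $\bigcup_t\fs_{v_t}^\perp$, and let $\fl$ be the lattice spanned by the dual basis. Then $\bigcap_t\bar\fs_{v_t}=0$. This persists for nearby tuples: each $x\in\bar\fl$ is a compact subset of $\fl$, so $x\in\bar\fs_v$ is a closed condition on $v$.

There are finitely many tuples. If $G$ is small enough, it therefore preserves all the lattices $\fl$ and acts trivially on their reductions. The nests near $g_1\Sigma_N,\dots,g_e\Sigma_N$ are then as required.
\end{proof}

\begin{proposition}\label{goodnest}
Let $G$ be sufficiently small. For every non-zero finitely generated $\Lambda(G)$-module $M$ of codimension $c>0$, there are an injective module $I$ and a $G$-nest such that:
\begin{enumerate}
\item $\Hom(M,I)\ne0$;
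\item $\Hom(M',I)=0$ whenever $M'$ is finitely generated, has codimension at least $c$, and is induced from a closed subgroup of $G$ fixing a vertex of the nest.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $I$ from Lemma \ref{gain}. Suppose that (2) fails at some vertex of each of the nests of Lemma \ref{moving}. The stabilizers of these vertices are $G$-transverse, and this contradicts Lemma \ref{gain}.
\end{proof}

\subsection{Nests detect cohomology}

Consider a system of abelian groups indexed by $0,\dots,N$, with maps between consecutive terms, all in the same direction. Call it \emph{$n$-null} if every composite of $n$ consecutive maps is zero. This property passes to subquotients and is preserved by additive functors. An extension of an $n$-null system by an $n'$-null system is $(n+n')$-null.

Write $C(A)$ for the simplicial chain complex of $A$. For a bounded complex $D$ of $\Q\Gamma$-modules and $\Q\Gamma$-modules $V,W$, there is a natural spectral sequence
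\begin{equation}\label{hyper}
\Ext^a_\Gamma(W\otimes H_b(D),V)\implies\Ext^{a+b}_\Gamma(W\otimes D,V).
\end{equation}

\begin{lemma}\label{detect}
Fix a $G$-nest, a subgroup $\Gamma\subset G\cap\bG(\Q)$ and an integer $j\le\rho-1$. If the system $\Ext^j_\Gamma(W\otimes C(A_i),V)$ is $\rho^2$-null, then $\Ext^j_\Gamma(W,V)=0$.
\end{lemma}

\begin{proof}
Let $\tilde C(A_i)$ be the augmented complex. The inclusion $A_{i-1}\subset A_i$ factors through a bouquet, so the reduced homology of the $A_i$ is $1$-null in each degree $\le\rho-2$. By (\ref{hyper}), the first term of the exact sequence
$$
\Ext^{j-1}_\Gamma(W\otimes\tilde C(A_i),V)\to\Ext^j_\Gamma(W,V)\to\Ext^j_\Gamma(W\otimes C(A_i),V)
$$
is $\rho$-null. The middle term is thus a constant system which is $N$-null, so it is zero.
\end{proof}

\section{Calculation of some codimensions}\label{codimsec}

\subsection{Preliminaries}

Let $\bG$ be simple. Let $\Gamma$ be an arithmetic subgroup contained in a compact analytic group $G$, and write $\Lambda=\Lambda(G)$. For a $\Q\Gamma$-module $W$ put
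$$
M_j(\Gamma,W)=\Tor_j^{\Q\Gamma}(\Lambda,W).
$$
By flatness this module is induced from $\bar\Gamma$, so its codimension does not depend on $G$. For an injective $\Lambda$-module $I$,
\begin{equation}\label{adjoint}
\Ext^j_\Gamma(W,I)=\Hom_\Lambda(M_j(\Gamma,W),I).
\end{equation}
There is also a spectral sequence
\begin{equation}\label{univcoeff}
\Ext^a_\Lambda(M_b(\Gamma,W),\Lambda)\implies\Ext^{a+b}_\Gamma(W,\Lambda).
\end{equation}

If $\Gamma'\subset\Gamma$ has finite index, then $M_j(\Gamma,W)$ is a quotient of $M_j(\Gamma',W)$. In proving lower bounds for codimensions, we may therefore assume that $G$ is an arbitrarily small open subgroup of $\bG(\Q_p)$, and that $\Gamma\subset G\cap\bG(\R)^\circ$ is torsion-free.

We need one analytic fact, due in this form to Calegari and Emerton \cite[\S3]{ce-annals}:
\begin{equation}\label{ltwo}
H^n(\Gamma,\Lambda)\text{ and }M_n(\Gamma,\Q)\text{ have positive codimension if }2n\ne d.
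\end{equation}
Indeed, their common rank is the $n$-th $L^2$-Betti number of $\Gamma$ \cite[Theorem 1.1 and \S3]{blls}, which is zero for $2n\ne d$ \cite{borel-l2,cg}.

\subsection{The Steinberg module}

Assume that $\bG$ has rational rank $r\ge1$, and put $\epsilon=s(\bG)\in\{0,1\}$. Let $\Pi$ be the set of simple relative roots; its diagram is connected. We fix $\alpha\in\Pi$, and if $\bG$ is not split we require the root space of $\alpha$ to have dimension at least $2$.

Such a root exists. Otherwise the connected anisotropic kernel, having no rational characters, would act trivially on the root spaces of $\pm\Pi$. These generate the Lie algebra, so $\bG$ would be split.

There are at least $r(r+1)/2$ positive roots. At least $r$ of them lie in the Weyl orbit of $\alpha$, since this orbit spans. By the Iwasawa decomposition,
\begin{equation}\label{dimension}
d\ge r+\tfrac12r(r+1)+(1-\epsilon)r>2(2r-1-\epsilon).
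\end{equation}

\begin{theorem}\label{steinberg}
For every arithmetic subgroup $\Gamma$ and every $j$, the module $M_j(\Gamma,\St)$ is finitely generated, of codimension at least $r-\epsilon-j$.
\end{theorem}

\begin{proof}
We use induction on $r$, taking $G$ small enough for Proposition \ref{goodnest} with $\bJ=\bG$. By Borel--Serre duality \cite[\S11.4]{borel-serre},
$$
M=M_j(\Gamma,\St)\cong H^{d-r-j}(\Gamma,\Lambda),
$$
which is finitely generated. Suppose that its codimension $c$ satisfies
\begin{equation}\label{absurd}
j+c\le r-\epsilon-1 .
\end{equation}
Then $2(r+j)<d$ by (\ref{dimension}), so $c\ge1$ by (\ref{ltwo}). In particular $j\le r-2$.

Take $I$ and a nest from Proposition \ref{goodnest}. By (\ref{adjoint}), $\Ext^j_\Gamma(\St,I)\ne0$. We shall contradict Lemma \ref{detect} by proving that $\Ext^j_\Gamma(\St\otimes C(A_i),I)$ is $r^2$-null.

\emph{A filtration.} For a simplex $\sigma$, let $t(\sigma)\subset\Pi$ be the set of types of its vertices. Let $J(\sigma)$ be the connected component of $\alpha$ in $\Pi\setminus t(\sigma)$, or the empty set if $\alpha\in t(\sigma)$. Passing to a face can only enlarge $J(\sigma)$. So the conditions $|J(\sigma)|\ge m$ filter $C(A)$, for any subcomplex $A$. Call the graded pieces $D^m(A)$, for $0\le m\le r-1$. By (\ref{hyper}), it is enough to show that each of the systems
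\begin{equation}\label{terms}
\Ext_\Gamma^{j-b}\bigl(\St\otimes H_b(D^m(A_i)),I\bigr),\qquad0\le m,b\le r-1,
\end{equation}
is $1$-null.

Let $\partial J$ be the set of neighbours of $J$ outside $J$, with the convention $\partial\emptyset=\{\alpha\}$. Put $J'=\Pi\setminus(J\cup\partial J)$. Then $J(\sigma)=J$ if and only if $\partial J\subset t(\sigma)\subset\partial J\cup J'$.

The link in $\Delta$ of a simplex $\tau$ of type $\partial J$ is the join of two buildings, with diagrams $J$ and $J'$. For $\tau\in A$, let $A^\tau$ be the part of the link of $\tau$ in $A$ which lies in the second building. Then $D^m(A)$ is the direct sum, over all $J$ of size $m$ and all $\tau\in A$ of type $\partial J$, of the augmented chain complexes of the $A^\tau$. These are shifted so that the top degree $|J'|-1$ becomes $r-m-1$.

\emph{The terms with $b\ne r-m-1$.} Let $B$ be a bouquet and $\tau\in B$. Every apartment in the defining family of $B$ which contains $\tau$ also contains the projection to $\tau$ of the common chamber. So $B^\tau$ is a bouquet, unless $J'$ is empty, in which case its augmented complex has a single term. Hence $D^m(B)$ has homology only in degree $r-m-1$. For all other $b$, the system $H_b(D^m(A_i))$ is therefore $1$-null, and so is (\ref{terms}).

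\emph{The terms with $b=r-m-1$.} We show that these vanish. If $m=0$, then $j-b<0$. Let $m\ge1$, and write $H_b(D^m(A_i))=\bigoplus_\tau W_\tau$ according to the decomposition above.

Let $\bP$ be the parabolic subgroup corresponding to $\tau$. We have $\St=\bigoplus_\bL\St_\bL$, where $\bL$ runs over the Levi $\Q$-subgroups of $\bP$ and $\St_\bL$ is the Steinberg module of $\bL$ \cite[Proposition 1.1]{reeder}. By Shapiro's lemma, (\ref{terms}) is a product of groups
\begin{equation}\label{levi}
\Ext^{j-b}_{\Gamma\cap\bL}(\St_\bL\otimes W_\tau,I).
\end{equation}

Let $\bG_1$ be the simple factor of $\bL$ with diagram $J$, and let $\St_1$ be its Steinberg module. The rank of $\bG_1$ is $m<r$, and $s(\bG_1)=\epsilon$ because $\alpha\in J$. The group $\Gamma_1=\Gamma\cap\bG_1$ is normal in $\Gamma\cap\bL$, and acts trivially on the building with diagram $J'$. So $\St_\bL\otimes W_\tau$ is, as a $\Gamma_1$-module, a direct sum of copies of $\St_1$.

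Let $a\le j-b$. The inductive hypothesis and (\ref{absurd}) give
$$
\codim M_a(\Gamma_1,\St_1)\ge m-\epsilon-a\ge r-1-\epsilon-j\ge c .
$$
This module is induced from $\bar\Gamma_1$, which fixes the vertices of $\tau$. By Proposition \ref{goodnest} and (\ref{adjoint}), $\Ext^a_{\Gamma_1}(\St_1,I)=0$. The Hochschild--Serre spectral sequence now shows that (\ref{levi}) is zero.
\end{proof}

\subsection{One more degree over quadratic algebras}

\begin{theorem}\label{plusone}
In Theorem \ref{quadratic}, suppose that $\bG=\Res_{k/\Q}\bH$ is simple and that $d>2\rho$. Then $\mu_{\Q_p}(\bG)\ge\rho+1$.
\end{theorem}

\begin{proof}
Proper parabolic subgroups are covered by Theorem \ref{quadratic}(2), so we must show that $\delta_{\Q_p}(\bG)\ge\rho+1$. For $\rho=0$ this is Lemma \ref{basic}(4). Let $\rho\ge1$. By (\ref{univcoeff}), it suffices to show that $c=\codim M_j(\Gamma,\Q)$ satisfies $j+c>\rho$ for all $j$.

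Suppose that $j+c\le\rho$. Then $c\ge1$ by (\ref{ltwo}), so $j\le\rho-1$. Apply Proposition \ref{goodnest} to $M_j(\Gamma,\Q)$ and the building of Theorem \ref{quadratic}. Let $\sigma$ be a simplex of the nest, and put $b=j-\dim\sigma$. Dualizing a finite free resolution gives a spectral sequence
$$
\Ext^a_\Lambda(H^{a+b}(\Gamma_\sigma,\Lambda),\Lambda)\implies M_b(\Gamma_\sigma,\Q).
$$
By Theorem \ref{quadratic}(1), the non-zero terms have $a\ge\rho-j\ge c$. Hence $M_b(\Gamma_\sigma,\Q)$ has codimension at least $c$, and $H^b(\Gamma_\sigma,I)=0$. By (\ref{equivariant}), $H^j_\Gamma(A_i,I)=0$ for all $i$. Lemma \ref{detect} gives $H^j(\Gamma,I)=0$, contrary to the choice of $I$.
\end{proof}

\section{Vanishing Theorems}\label{vanishingsec}

From now on $\bG$ is again any connected reductive group over $\Q$ whose centre has rational rank zero.

\begin{theorem}\label{mainrational}
For every prime $p$,
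$$
\cd(\bG,\Q_p),\ \cd_\cpct(\bG,\Q_p)\le d-2\rank_\Q\bG+s(\bG).
$$
\end{theorem}

\begin{proof}
By Proposition \ref{duality}, it suffices to prove $\mu_{\Q_p}(\bG)\ge2\rank_\Q\bG-s(\bG)$. We use induction on $\dim\bG$. By superadditivity we may assume that $\bG$ is simple, of rank $r\ge1$. Let $\epsilon$ and $\alpha$ be as in \S\ref{codimsec}.

Let $\bP=\bL\ltimes\bN$ be a proper parabolic subgroup, and let $\bL'$ be the derived group of $\bL$. The diagram of $\bL'$ is obtained by deleting $a=a(\bP)$ nodes from $\Pi$; say it has $t$ components. The roots in $\bN$ include the $a$ deleted ones. They also include, for each component, the sum of one of its nodes and an adjacent deleted node. So $\dim\bN\ge a+t$, while $s(\bL')\le t$.

If $\epsilon=0$, one of these inequalities is strict: the first if $\alpha$ is deleted, and the second otherwise. In all cases $\dim\bN-s(\bL')\ge a+1-\epsilon$. By Lemma \ref{basic} and induction,
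$$
\delta_{\Q_p}(\bP)+a-1\ge\dim\bN+2(r-a)-s(\bL')+a-1\ge2r-\epsilon .
$$

It remains to treat $\bP=\bG$. The last inequality and (\ref{equivariant}) show that $H^j_\Gamma(\Delta,\Lambda)=0$ for $j<2r-\epsilon$. Theorem \ref{steinberg} and (\ref{univcoeff}) show that $\Ext^{j-r}_\Gamma(\St,\Lambda)=0$ in the same range. By (\ref{steinbergseq}), $\delta_{\Q_p}(\bG)\ge2r-\epsilon$.
\end{proof}

\begin{theorem}\label{mainintegral}
For every prime $p$,
$$
\cd(\bG,\Z_p),\ \cd_\cpct(\bG,\Z_p)\le d-\rho(\bG).
$$
If $\bG$ is simple and $d>2\rho(\bG)$, then also $\cd_*(\bG,\Q_p)\le d-\rho(\bG)-1$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{quadratic} to each simple factor, and use superadditivity and Proposition \ref{duality}. For the last statement use Theorem \ref{plusone}.
\end{proof}

\begin{corollary}\label{hillcases}
Let $\bG$ be semi-simple. Hill's conjecture (\ref{hillconj}) holds if each simple factor is isogenous to $\Res_{k/\Q}\bH$, with $\bH$ absolutely almost simple and of one of the following kinds.
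\begin{enumerate}
\item $\bH$ is split, and $k$ has at most two infinite places.
\item $\bH$ is non-compact at exactly one infinite place $v$, and is
\begin{enumerate}
\item of type $B_n$, $C_n$, $E_7$, $E_8$, $F_4$ or $G_2$; or
\item the special unitary group of a Hermitian form over a quadratic field extension in which $v$ splits; or
\item the spin group of a quadratic form of even dimension, not split over $k_v$.
\end{enumerate}
\end{enumerate}
With $\Q_p$ in place of $\Z_p$, the form in (c) may be split over $k_v$. One may then also allow any simple factor whose real rank is at most twice its rational rank.
\end{corollary}

\begin{proof}
We must bound $\mu_R$ of each factor below by its real rank. For the integral statement it is enough, by Theorem \ref{quadratic}, to find a suitable $E$. In (1), take $E=k\times k$ if there are two infinite places, and any $E$ with units if there is one. In (b), take the given extension, which splits $\bH$.

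In (a) and (c), choose a quadratic field extension $E/k$ which is split at $v$. We require it to be non-split at all other real places, and at the finitely many finite places where $\bH$ is not quasi-split. Then $E$ has units.

In (a), the Dynkin diagram has no automorphisms and the simply connected form has centre of order at most $2$. Over a $p$-adic field such a group is determined by a Brauer class of order at most $2$ \cite{kneser}, so every quadratic field extension splits it. Hence $\bH$ is split at all places of $E$ not above $v$. Consider the variety of parabolic subgroups of the same type as a minimal $k_v$-parabolic. It has points in every completion of $E$. Projective homogeneous varieties satisfy the Hasse principle \cite[Satz 4.3.3]{harder}, so $\rho_E(\bH)\ge\rank_{k_v}\bH$.

In (c), let the form have dimension $2n$. An anisotropic quaternary form over a $p$-adic field splits over every quadratic field extension. So the Witt index is at least $n-1$ at all places of $E$ not above $v$. By the Hasse--Minkowski theorem, $\rho_E(\bH)\ge\min(n-1,\rank_{k_v}\bH)$. This suffices unless $\rank_{k_v}\bH=n$ and $\rho_E(\bH)=n-1$. In that case $d\ge n^2>2(n-1)$, and Theorem \ref{plusone} gives the rational statement.

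The last assertion follows from the bound for $\mu_{\Q_p}$ in the proof of Theorem \ref{mainrational}.
\end{proof}

In one family, which includes compact quotients, these results reach the bound predicted by Calegari and Emerton. Suppose that $\bG$ is simple, of kind (b), with non-compact factor $\SL_3(\R)$. Then $d=5$ and $\rho_E(\bH)=2$, so Theorem \ref{plusone} gives $\cd_*(\bG,\Q_p)\le2=q_0$.

We end with what is not proved here. For tori, (\ref{hillconj}) is equivalent to Leopoldt's conjecture \cite{hill}. For simple groups, our gain over the trivial bound never exceeds twice the absolute rank of $\bH$ plus one, whereas the real rank can grow with $[k:\Q]$. For the norm one group of a division algebra of odd degree, all the buildings we use are empty. Finally, we do not know whether (\ref{double}) always holds over $\Z_p$, since we have no analogue of (\ref{ltwo}) modulo $p$.

\end{document}
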